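\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Ric}^{\langle\alpha,\beta,\gamma\rangle}}
\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
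\newcommand{\cU}{\mathcal U}

\begin{document}

\title[Global solvability and Runge approximation]
{Global solvability and Runge approximation for fully nonlinear elliptic equations on noncompact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that fully nonlinear elliptic equations with a cone of type 2 are solvable, for arbitrary smooth data, on every noncompact real-analytic Hermitian manifold, and that local solutions are limits of global ones. The operator is assumed to be analytic near one boundary point of its cone. No completeness, curvature bound, subsolution or condition at infinity is required. The same holds for generic smooth metrics. As an application, we prescribe symmetric functions of the mixed Chern-Ricci form, of either sign, within a conformal class.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a connected Hermitian manifold, $\dim_{\mathbb C}M=n\geq2$. The curvature of the Chern connection has four traces, the Chern-Ricci forms $\Ric^{(1)}_\omega,\dots,\Ric^{(4)}_\omega$; see \cite{LY}. Guan-Qiu-Yuan \cite{GQY} combined them into the mixed Chern-Ricci form
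\[
\Rm_\omega=\alpha\Ric^{(1)}_\omega+\beta\Ric^{(2)}_\omega+\gamma(\Ric^{(3)}_\omega+\Ric^{(4)}_\omega).
\]
For $\tilde\omega=e^u\omega$, and with $\Delta u=\tr_\omega\ddb u$, one has
\begin{equation}\label{conformal}
-\Rm_{\tilde\omega}=\beta\Delta u\,\omega+(n\alpha+2\gamma)\ddb u-\Rm_\omega .
\end{equation}
Prescribing a symmetric function of this form therefore leads to equations
\begin{equation}\label{exp-equ}
f(\lambda(\omega^{-1}(\chi+\ddb u)))=\psi e^{\Lambda_0u},
\end{equation}
where $\chi$ is a smooth real $(1,1)$-form and $\lambda(\cdot)$ is the vector of eigenvalues.

On closed manifolds these equations have a well developed theory; see \cite{Yau,TW,Sz}. On noncompact manifolds, existence theorems usually rest on hypotheses at infinity, from Cheng-Yau \cite{CY} and Tian-Yau \cite{TY} to the recent papers \cite{Yin,Yu}. Yuan \cite{Yuan} removed all curvature hypotheses when the cone of $f$ is of type 2. He solved the Dirichlet problem on every compact manifold with boundary. For $\Lambda_0>0$ he also solved \eqref{exp-equ} on complete manifolds that carry a subsolution near infinity. In that argument the subsolution gives the lower bound and the exponential term gives the upper bound.

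We study the case $\Lambda_0=0$, which corresponds to Calabi's prescribed volume problem:
\begin{equation}\label{main}
f(\lambda(\omega^{-1}(\chi+\ddb u)))=\psi .
\end{equation}
Here the solutions on an exhaustion satisfy no a priori bound. For linear equations, Runge's method replaces such a bound. It goes back to Behnke-Stein \cite{BS} on open Riemann surfaces, and by Lax \cite{Lax} and Malgrange \cite{Mal} it solves Poisson's equation on every noncompact manifold for every right-hand side. Their proofs use duality and superposition, so they do not apply to \eqref{main}.

\begin{problem}\label{Q}
Is \eqref{main} solvable on an arbitrary noncompact manifold, with no restriction on $\omega$, $\chi$ and $\psi$ at infinity?
\end{problem}

We use the framework of \cite{CNS}. Let $\Gamma\subsetneq\R^n$ be an open symmetric convex cone with vertex $0$ that contains the positive cone $\Gamma_n$. Then $\Gamma\subseteq\{\sum\lambda_i>0\}$. Let $f\in C^\infty(\Gamma)\cap C^0(\bar\Gamma)$ be symmetric and concave, with
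\begin{equation}\label{basic}
f>0\text{ in }\Gamma,\qquad f=0\text{ on }\partial\Gamma,\qquad f(t\lambda)=tf(\lambda)\text{ for }t>0 .
\end{equation}
The cone is of \emph{type 2} if $(0,\dots,0,1)\in\Gamma$. In this case there is a unique $\mu\in(0,1]$ with
\[
\lambda^*:=(1,-\mu,0,\dots,0)\in\partial\Gamma .
\]
We make one further assumption, which concerns only this point:
\begin{equation}\label{analytic}
\begin{gathered}
\text{for some $m\geq1$, $f^m$ extends to a real-analytic function near $\lambda^*$}\\
\text{whose differential at $\lambda^*$ is nonzero.}
\end{gathered}
\end{equation}
It holds for the functions $\sigma_k^{1/k}$ and $(\sigma_k/\sigma_l)^{1/(k-l)}$ of the mixed Chern-Ricci form throughout the uniformly elliptic range found in \cite{Yuan}; see Section \ref{sec-geom}. Here $\sigma_k$ is the $k$-th elementary symmetric function.

\begin{definition}
A \emph{solution} of \eqref{main} is a $C^2$ function $u$ which satisfies the equation and has $\lambda(\omega^{-1}(\chi+\ddb u))\in\bar\Gamma$. A compact set $K\subset M$, possibly empty, is \emph{Runge} if no component of $M\setminus K$ is relatively compact in $M$.
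\end{definition}

Our main result answers Problem \ref{Q} for real-analytic metrics. It is a fully nonlinear version of the Lax-Malgrange theorem.

\begin{theorem}\label{thm-main}
Suppose that $\Gamma$ is of type 2 and that \eqref{basic} and \eqref{analytic} hold. Let $M$ be noncompact and let $\omega$ be real-analytic. Let $\chi$ be any smooth real $(1,1)$-form and $\psi\geq0$ any smooth function.
\begin{enumerate}
\item Equation \eqref{main} has a solution on $M$. It is smooth where $\psi>0$.
\item If $K$ is Runge, $\hat u$ is a solution near $K$ and $\epsilon>0$, then there is a solution $u$ on $M$ with $|u-\hat u|<\epsilon$ on $K$.
\end{enumerate}
\end{theorem}

Multiplying $\omega$ by a positive function only changes $\psi$, so it is enough that $\omega$ be conformal to a real-analytic metric. For smooth metrics we have the following.

\begin{theorem}\label{thm-generic}
Let $(f,\Gamma)$ and $M$ be as above. The conclusions of Theorem \ref{thm-main} hold, simultaneously for all $\chi$, $\psi$ and $K$, for every $\omega$ in a dense $G_\delta$ subset of the space of smooth Hermitian metrics with the $C^\infty_{\mathrm{loc}}$ topology.
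\end{theorem}

\begin{remark}[Obstructions]
The type 2 assumption is necessary. Take $M=Y\times\mathbb C$ with $Y$ compact, and $\chi=-\omega$. At a maximum of $u$ on $Y\times\{0\}$, the form $\chi+\ddb u$ has at least $n-1$ negative eigenvalues. If its eigenvalue vector lies in $\bar\Gamma$, then adding a suitable vector of $\Gamma_n$ gives $(0,\dots,0,1)\in\Gamma$.

The theorem also fails for \eqref{exp-equ} with $\Lambda_0>0$. On $\mathbb C^n$, with $\chi=0$ and $\psi=1$, a solution would satisfy $\Delta u\geq ce^{\Lambda_0u}$ with $c>0$. The Keller-Osserman estimate excludes this.
\end{remark}

\begin{remark}
We do not know whether Theorem \ref{thm-main} holds for every smooth metric, or without \eqref{analytic}. We obtain no control of $u$ at infinity, and we do not claim that $e^u\omega$ is complete.
\end{remark}

To enlarge the region where a function almost solves \eqref{main}, we add to it a rapidly oscillating function $W_\eps$. This function is exponentially small on one side of a hypersurface and exponentially large on the other. Where it is large, the equation for the remaining terms becomes linear, and the linear Runge theorem applies. A topological argument then makes the construction global. The difficulty is that $W_\eps$ must solve the homogeneous equation with an exponentially small relative error, along a curved hypersurface and for a metric without symmetry. Proposition \ref{prop-wave} provides such functions.

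The model for $W_\eps$ is Wolff's oscillating exponential solution of the $p$-Laplace equation \cite{Wolff}. The closest nonlinear result known to us is the recent Runge theorem for that equation \cite{pRunge}, whose proof also approximates by solutions of a linearized equation. Runge approximation for linearized equations is a standard tool in inverse problems as well; see \cite{JNS}. We also use Whitham's ansatz for modulated waves \cite{Whitham}, a Banach algebra form of the method of majorants as in \cite{Wag}, and correctors as in Evans' perturbed test function method \cite{Evans}.

Section \ref{sec-geom} derives the geometric conclusions, and Section \ref{sec-prelim} collects preliminaries. Section \ref{sec-structure} describes the equation at large Hessians. In Section \ref{sec-approx} we construct approximate solutions, and in Section \ref{sec-global} we prove Theorems \ref{thm-main} and \ref{thm-generic}. The construction of $W_\eps$ is postponed to Section \ref{sec-wave}. Two auxiliary lemmas are proved in Appendix \ref{app}.

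\section{Geometric conclusions}\label{sec-geom}

In this section $M$ is noncompact and $\omega$ is real-analytic.

\subsection{The first Chern-Ricci form}

\begin{theorem}\label{thm-first}
Let $(f,\Gamma)$ be as in Theorem \ref{thm-main} and fix a sign. For every $0<\psi\in C^\infty(M)$ there is a smooth metric $\tilde\omega$ conformal to $\omega$ with
\[
f(\lambda(\pm\omega^{-1}\Ric^{(1)}_{\tilde\omega}))=\psi .
\]
There is also a $C^2$ conformal metric with vanishing curvature function, that is, with $\lambda(\pm\tilde\omega^{-1}\Ric^{(1)}_{\tilde\omega})\in\partial\Gamma$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm-main} with $\chi=\pm\Ric^{(1)}_\omega$ and right-hand side $\psi$ or $0$, and set $\tilde\omega=e^{\mp u/n}\omega$.
\end{proof}

\subsection{The mixed Chern-Ricci form}

Let $\Gamma_k$ be the $k$-th G{\aa}rding cone. We assume the condition of uniform ellipticity from \cite[Section 2.2]{Yuan}, which for this cone reads
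\begin{equation}\label{range}
\beta>0,\qquad n\alpha+2\gamma\neq0,\qquad n\beta+k(n\alpha+2\gamma)>0 .
\end{equation}

\begin{theorem}\label{thm-mixed}
Let $0\leq l<k\leq n$, assume \eqref{range}, and fix a sign. For every $0<\psi\in C^\infty(M)$ there is a smooth conformal metric $\tilde\omega$ such that $\Omega=\pm\Rm_{\tilde\omega}$ satisfies
\[
\lambda(\omega^{-1}\Omega)\in\Gamma_k,\qquad \Omega^k\wedge\omega^{n-k}=\psi\,\Omega^l\wedge\omega^{n-l}.
\]
\end{theorem}

For $k=n$ and $l=0$ this is a theorem of Calabi-Yau type: the mixed Chern-Ricci form can be made positive, or negative, with any prescribed volume form.

\begin{proof}
Put $\varrho=-(n\alpha+2\gamma)/\beta$, so that $0\neq\varrho<n/k$. The map $P\lambda=\sigma_1(\lambda)\one-\varrho\lambda$ is invertible, where $\one=(1,\dots,1)$. Set
\[
\Gamma=P^{-1}\Gamma_k,\qquad f=(\sigma_k/\sigma_l)^{1/(k-l)}\circ P .
\]
Since $(1,\dots,1,1-\varrho)\in\Gamma_k$, the cone $\Gamma$ contains the coordinate vectors. So it contains $\Gamma_n$ and is of type 2. The function $f$ is concave and satisfies \eqref{basic}. By \eqref{conformal}, the problem for $\tilde\omega=e^{\mp u/\beta}\omega$ has the form \eqref{main}.

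It remains to check \eqref{analytic}. This is clear for $k=1$, so let $k\geq2$ and
\[
\nu=P\lambda^*=(1-\mu-\varrho,\,1-\mu+\varrho\mu,\,1-\mu,\dots,1-\mu)\in\partial\Gamma_k .
\]
We have $\sigma_1(\nu)^2=|\nu|^2+2\sigma_2(\nu)>0$, so $\mu\neq1$. The first two entries of $\nu$ differ, so at most one entry vanishes. Also $\sigma_k(\nu)=0$. If $\sigma_{k-1}(\nu)=0$, then $0$ is a multiple root of the $(n-k)$-th derivative of $\prod_i(t+\nu_i)$. By Rolle's theorem it is then a multiple root of this real-rooted polynomial, a contradiction. Thus $\sigma_{k-1}(\nu)>0$, and $\sigma_l(\nu)>0$ by Maclaurin's inequality. Hence $\sigma_k/\sigma_l$ is analytic near $\nu$, with positive derivative in the direction $\one$. This gives \eqref{analytic} with $m=k-l$.
\end{proof}

\section{Preliminaries}\label{sec-prelim}

From now on $(f,\Gamma)$ satisfies the hypotheses of Theorem \ref{thm-main}, and $N=2n$. Analytic means real-analytic. Integrals are taken with respect to $\omega^n$. A \emph{compact domain} is a compact submanifold of $M$ of dimension $N$ with smooth boundary.

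We identify real $(1,1)$-forms with Hermitian matrices by a local unitary coframe, which we take analytic when $\omega$ is. Let $\cH u$ be the matrix of $\ddb u$. In real coordinates
\[
\cH u=\Theta^{ij}(x)\,u_{ij}+\Theta^i(x)\,u_i ,\qquad \Theta^{ij}=\Theta^{ji},
\]
with Hermitian matrix coefficients, and $\Theta^i=0$ in holomorphic charts. For a real covector $\xi\neq0$, the matrix $\Theta(\xi):=\Theta^{ij}\xi_i\xi_j$ represents $\sqrt{-1}\,\xi^{1,0}\wedge\xi^{0,1}$. It is nonnegative and has rank one.

\subsection{The Dirichlet problem}

We use the following special case of Yuan's theorem.

\begin{theorem}[{\cite[Theorem 6.2]{Yuan}}]\label{thm-dir}
Let $D$ be a connected compact domain with nonempty boundary. For smooth $\omega$, $\chi$ and $\psi>0$ on $D$, and smooth boundary values, equation \eqref{main} has a solution in $C^\infty(D)$.
\end{theorem}

\subsection{An approximate Cauchy problem}

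Let $\cL$ be a linear elliptic operator with analytic coefficients on a domain $\cU\subset\R^N$. The Lax-Malgrange theorem says that a solution of $\cL h=0$ near a Runge subset of $\cU$ is a uniform limit on that set of solutions on $\cU$; see \cite{Lax,Mal} or \cite[Section 3.10]{Nar}. We need the following consequence, proved in Appendix \ref{app}.

\begin{lemma}\label{lem-cauchy}
Let $\cU'\Subset\cU$ be coordinate cubes that meet $\{x_N=0\}$. Let $\cL=a^{ij}\partial_{ij}+b^i\partial_i$ be elliptic with analytic coefficients in $\cU$. Given $u,g_0\in C^\infty(\cU)$ and $\tau>0$, there is $h\in C^\infty(\overline{\cU'})$ with
\[
|\cL h+g_0|<\tau\ \text{ in }\cU',\qquad h=u,\ dh=du\ \text{ on }\cU'\cap\{x_N=0\}.
\]
\end{lemma}

\section{On the structure of the equation}\label{sec-structure}

\subsection{A uniformly elliptic form}

The function $A\mapsto f(\lambda(A))$ is concave on the convex cone $\{\lambda(A)\in\bar\Gamma\}$; see \cite{CNS}. Being homogeneous, it is superadditive. For a Hermitian matrix $A$ and $\psi\geq0$, let $G(A,\psi)$ be the unique number $t$ with
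\[
\lambda(A)-t\one\in\bar\Gamma,\qquad f(\lambda(A)-t\one)=\psi .
\]
Put $G_0(A)=G(A,0)$. Thus $G_0(A)=0$ exactly when $\lambda(A)\in\partial\Gamma$.

The set $\{(A,\psi,t):t\leq G(A,\psi)\}$ is a convex cone. So $G$ is concave, homogeneous of degree one and superadditive. It follows that
\begin{gather}
G_0(B)\leq G(A+B,\psi)-G(A,\psi)\leq-G_0(-B),\label{super}\\
G_0(B)\geq\vartheta\tr B\quad\text{for }B\geq0,\label{elliptic}
\end{gather}
where $\vartheta=G_0(\mathrm{diag}(0,\dots,0,1))$ is positive because $\Gamma$ is of type 2. Moreover $G_0(B)\geq\lambda_{\min}(B)$, the function $G$ decreases in $\psi$, and $G(0,\psi)=-\psi/f(\one)$. Therefore
\begin{equation}\label{lip}
|G(A,\psi)-G(A',\psi')|\leq C(|A-A'|+|\psi-\psi'|).
\end{equation}
For an arbitrary $C^2$ function $u$ we define the \emph{error}
\[
\cR[u]=G(\chi+\cH u,\psi).
\]
Then $u$ solves \eqref{main} if and only if $\cR[u]=0$. The next lemma, a form of Alexandrov's maximum principle, is proved in Appendix \ref{app}.

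\begin{lemma}\label{lem-abp}
Let $D$ be a connected compact domain with nonempty boundary. There is a constant $C_D$ such that all $v,w\in C^2(D)$ with $v=w$ on $\partial D$ satisfy
\[
\sup_D|v-w|\leq C_D\|\cR[v]-\cR[w]\|_{L^N(D)} .
\]
\end{lemma}

\subsection{Linearization at infinity}

Let $\cS$ be the set of Hermitian matrices whose eigenvalues form a positive multiple of $\lambda^*$. The slice $\Gamma\cap(\R^2\times\{0\})$ is a sector bounded by the rays through $(1,-\mu)$ and $(-\mu,1)$. Hence
\begin{equation}\label{ranktwo}
\cS=\{H\neq0:\ \operatorname{rank}H\leq2,\ G_0(H)=0\}.
\end{equation}

\begin{lemma}\label{lem-linear}
The function $G_0$ is analytic near $\cS$. Moreover, there is a constant $c_0$ with the following property. If
\[
t_j\to+\infty,\quad H_j\to H\in\cS,\quad t_jG_0(H_j)\to0,\quad B_j\to B,\quad\psi_j\to\psi,
\]
then $G(t_jH_j+B_j,\psi_j)\to DG_0(H)B-c_0\psi$.
\end{lemma}

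\begin{proof}
Let $g$ be the extension of $f^m$ in \eqref{analytic}. The nonzero functional $Dg(\lambda^*)$ is nonnegative on the open cone $\Gamma$, so $b:=Dg(\lambda^*)\one>0$. For $\lambda$ near $\lambda^*$, the number $t=G_0(\mathrm{diag}\,\lambda)$ is small and solves $g(\lambda-t\one)=0$. Hence it is analytic in $\lambda$. By symmetry it is an analytic function of $\lambda_1$, $\lambda_2$ and the elementary symmetric functions of the other entries. These depend analytically on the matrix, since $1$ and $-\mu$ are simple eigenvalues. This proves the first assertion.

For the second, we may rescale so that $\lambda(H)=\lambda^*$. Put $A_j=t_jH_j+B_j$. Then
\[
G_0(A_j)=t_jG_0(H_j+B_j/t_j)\to DG_0(H)B .
\]
The numbers $d_j=G_0(A_j)-G(A_j,\psi_j)\geq0$ are bounded by \eqref{lip}. The vectors $\nu_j=(\lambda(A_j)-G_0(A_j)\one)/t_j$ lie on $\partial\Gamma$ and, suitably ordered, tend to $\lambda^*$. Therefore
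\[
\psi_j^m=t_j^m\,g(\nu_j+d_j\one/t_j)=t_j^{m-1}d_j\,(b+o(1)).
\]
So $d_j\to c_0\psi$, where $c_0=1/b$ if $m=1$ and $c_0=0$ if $m>1$.
\end{proof}

\section{Construct approximate solutions via oscillating functions}\label{sec-approx}

Let $M$ be noncompact, and fix $\chi$, $\psi$ and a Runge set $K$. For compact $A\subset M$ put
\[
\cE(A)=\inf\Big\{\int_A|\cR[v]|^N:\ v\in C^\infty(M),\ v=0\text{ near }K\Big\}.
\]
This quantity is monotone in $A$. We show that the error outside $K$ can be removed.

\begin{proposition}\label{prop-key}
If $\omega$ is analytic, then for every compact $D\subset M$
\begin{equation}\label{key}
\cE(D)\leq\int_K|\cR[0]|^N .
\end{equation}
\end{proposition}

The metric $\omega$ is analytic in the rest of this section.

\subsection{The oscillating functions}

The following proposition is proved in Section \ref{sec-wave}.

\begin{proposition}\label{prop-wave}
Let $S$ be an analytic real hypersurface through $p\in M$, with a chosen side. There are a neighborhood $\cU$ of $p$, a circle $\T=\R/s_0\mathbb Z$, constants $c,C>0$ and, for small $\eps\geq0$, analytic maps
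\[
\rho_\eps,\theta_\eps:\cU\to\R,\qquad U_\eps:\cU\to C^2(\T),
\]
with the following properties.
\begin{enumerate}
\item As $\eps\to0$, these maps converge uniformly with all derivatives to $\rho:=\rho_0$, $\theta:=\theta_0$ and $U_0$.
\item The forms $d\rho$ and $d\theta$ vanish nowhere, and $\rho$ is a defining function of $S$ which is positive on the chosen side.
\item For $\eps>0$, the function $W_\eps=\eps^2e^{\rho_\eps/\eps}U_\eps(x,\theta_\eps/\eps)$ satisfies
\[
\cH W_\eps=e^{\rho_\eps/\eps}H_\eps(x,\theta_\eps/\eps),\qquad |G_0(H_\eps)|\leq Ce^{-c/\eps}.
\]
\item $H_\eps\to H$ uniformly on $\cU\times\T$. The limit takes values in a compact subset of $\cS$, and $x\mapsto H(x,\cdot)$ is analytic in the $C^0(\T)$ norm.
\end{enumerate}
\end{proposition}

Shrink $\cU$ so that $\operatorname{osc}_{\cU}\rho<c/2$, and so that $\cU$ is a cube in analytic coordinates whose last member is $\rho$. We then call $\cU$ a \emph{wave chart}.

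\begin{definition}
A \emph{cap} is a pair $(E,T)$, where $E\Subset\cU\setminus K$ is open, $\cU$ is a wave chart and $T$ is compact, such that for some $t\in\rho(\cU)$ the following hold: $\rho>t$ in $E$, and $E$ coincides with $\{\rho>t\}$ near each point of $\partial E\setminus T$.
\end{definition}

\subsection{Removing the error on a cap}

\begin{lemma}\label{lem-cap}
If $(E,T)$ is a cap and $A$ is a compact set disjoint from $T$, then $\cE(A)=\cE(A\setminus E)$.
\end{lemma}

\begin{proof}
Subtract $t$ from $\rho_\eps$ and $\rho$; this multiplies $W_\eps$ by a constant. Then $t=0$ and $\rho<c/2$, so
\begin{equation}\label{almost}
G_0(\cH W_\eps)\to0\quad\text{uniformly in }\cU .
\end{equation}
Let $u\in C^\infty(M)$ vanish near $K$, and let $\tau>0$. We modify $u$ near $\bar E$.

\emph{The cutoff.} Near each point of $A\cap\partial E$ we have $\bar E=\{\rho\geq0\}$. So we can choose $\zeta\in C_c^\infty(\cU\setminus K)$, equal to $1$ near $\bar E$, with
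\[
A\cap\supp\zeta\cap\{\rho\geq0\}\subset\bar E .
\]
By compactness, for all small $\delta>0$,
\begin{equation}\label{cutoff}
\zeta=1\quad\text{near }A\cap\supp\zeta\cap\{\rho\geq-\delta\}.
\end{equation}

\emph{The averaged equation.} Put $\ell(x,s)=DG_0(H(x,s))$ and $a(x,s)=\ell(\Theta(d\theta))$. By \eqref{super} and \eqref{elliptic}, $\ell(B)\geq\vartheta\tr B$ for $B\geq0$. In particular $a>0$. For a smooth function $h$ consider
\[
g(x,s)=\frac{\ell(\chi+\cH h)-c_0\psi}{a}.
\]
Its mean over $s\in\T$ has the form $\bar g=\cL h+g_0$. Here $g_0$ is smooth, and $\cL$ is a linear elliptic operator with analytic coefficients and no zeroth order term. By Lemma \ref{lem-cauchy} we can choose $h$ near $\supp\zeta$ with
\begin{equation}\label{match}
|\bar g|<\tau,\qquad h-u=O(\rho^2),\qquad d(h-u)=O(\rho).
\end{equation}
Let $V(x,\cdot)$ be the periodic solution of mean zero of $V_{ss}=\bar g-g$. It is smooth in $x$ with values in $C^2(\T)$.

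\emph{The new function.} Take a smooth function $\eta$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. Set
\[
v_\eps=u+\zeta W_\eps+\zeta\,\eta(\rho/\delta)\big(h-u+\eps^2V(x,\theta_\eps/\eps)\big).
\]
Fix $\delta$ and let $\eps\to0$. We split $A$ into three parts.

On $A\setminus\supp\zeta$ and on $A\cap\supp\zeta\cap\{\rho\leq-\delta\}$ we have $\cH v_\eps\to\cH u$ uniformly. Hence $\cR[v_\eps]\to\cR[u]$. These sets lie in $A\setminus E$.

On $A\cap\supp\zeta\cap\{-\delta<\rho<2\delta\}$ we use \eqref{cutoff} and \eqref{match}. They give $\cH v_\eps=\cH W_\eps+O(1)$, with a bound independent of $\delta$ once $\eps$ is small. By \eqref{lip} and \eqref{almost}, the same is true of $\cR[v_\eps]$. This set has volume $O(\delta)$.

On $A\cap\supp\zeta\cap\{\rho\geq2\delta\}$ we have $e^{\rho_\eps/\eps}\to\infty$ and
\[
\cH v_\eps=e^{\rho_\eps/\eps}H_\eps+\cH h+V_{ss}\,\Theta(d\theta)+o(1),
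\]
where $s=\theta_\eps/\eps$. By \eqref{almost}, Lemma \ref{lem-linear} and compactness,
\[
\cR[v_\eps]=a\,(g+V_{ss})+o(1)=a\bar g+o(1)
\]
uniformly on this set.

Altogether,
\[
\limsup_{\eps\to0}\int_A|\cR[v_\eps]|^N\leq\int_{A\setminus E}|\cR[u]|^N+C\tau^N+C_\tau\delta ,
\]
where $C$ is independent of $\tau$ and $\delta$, and $C_\tau$ is independent of $\delta$. The function $v_\eps-u$ is $C^2$ with compact support in $M\setminus K$. So it is a $C^2$ limit of smooth functions with such support, and the right-hand side bounds $\cE(A)$. Let $\delta\to0$, then $\tau\to0$, and take the infimum over $u$. This gives $\cE(A)\leq\cE(A\setminus E)$. The reverse inequality is monotonicity.
\end{proof}

\subsection{From caps to balls}

\begin{lemma}\label{lem-isotopy}
Let $A$ be compact with $K\subset\operatorname{int}A$. Let $\phi_t$, $0\leq t\leq1$, be a smooth isotopy of $M$ with $\phi_0=\mathrm{id}$, supported in a compact subset of $M\setminus K$. Then $\cE(\phi_1(A))=\cE(A)$.
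\end{lemma}

\begin{proof}
By dominated convergence, $\cE(A)$ is the infimum of $\cE(A')$ over the compact domains $A'$ that contain $A$ in their interior. So we may assume that $A$ is a compact domain. It then suffices to show that $\cE(\phi_t(A))$ is constant for small $t$, because the same argument applies near any other time.

For $p\in\partial A$, take a small closed ball in a holomorphic chart which meets $A$ only at $p$. Apply Proposition \ref{prop-wave} to its boundary sphere, with $\rho>0$ inside. Let $B\Subset\cU\setminus K$ be a small ball centered at $p$. Then $\rho<0$ on the compact set $A\cap\partial B$. For $t<0$ close to $0$, the sets
\[
E=B\cap\{\rho>t\},\qquad T=\partial B\cap\{\rho\geq t\}
\]
form a cap with $p\in E$ and $T\cap A=\emptyset$.

Cover $\partial A$ by finitely many such caps $(E_i,T_i)$. Choose a compact neighborhood $A^+$ of $A$ which misses every $T_i$ and lies in $\operatorname{int}A\cup\bigcup E_i$. Then $A^-=A^+\setminus\bigcup E_i$ is a compact subset of $\operatorname{int}A$. Repeated use of Lemma \ref{lem-cap} gives $\cE(A^+)=\cE(A^-)$. For small times we have $A^-\subset\phi_t(A)\subset A^+$, and monotonicity finishes the proof.
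\end{proof}

By a \emph{ball} we now mean an open round ball in a chart of $M\setminus K$ whose closure lies in that chart.

\begin{lemma}\label{lem-ball}
Let $A$ be compact with $K\subset\operatorname{int}A$, and let $Q$ be a ball with $\partial Q\not\subset A$. Then $\cE(A)=\cE(A\setminus Q)$.
\end{lemma}

\begin{proof}
Take a wave chart $\cU\subset Q$. In it choose a smooth convex domain $E\Subset\cU$ which lies in $\{\rho>0\}$ and whose boundary contains a nonempty open piece $\Sigma$ of $\{\rho=0\}$. With $T=\partial E\setminus\Sigma$, the pair $(E,T)$ is a cap.

There is an orientation preserving diffeomorphism $\bar E\to\bar Q$. It sends $T$ to a proper compact subset of $\partial Q$. After composing with a M\"obius transformation of $\bar Q$, we may assume that it sends $T$ into the nonempty open set $\partial Q\setminus A$.

Any two orientation preserving embeddings of a closed $N$-disc into a connected oriented $N$-manifold differ by a compactly supported ambient isotopy \cite[Chapter 8, Theorems 1.3 and 3.1]{Hirsch}. Apply this in a ball slightly larger than $Q$. We obtain an isotopy as in Lemma \ref{lem-isotopy} with $\phi_1(Q)=E$ and $\phi_1(A)\cap T=\emptyset$. By Lemmas \ref{lem-cap} and \ref{lem-isotopy},
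\[
\cE(A)=\cE(\phi_1(A))=\cE(\phi_1(A)\setminus E)=\cE(\phi_1(A\setminus Q))=\cE(A\setminus Q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-key}]
The manifold $M$ is exhausted by connected compact domains that are Runge: start from connected compact domains and fill in the relatively compact components of their complements. So we may assume that $D$ is Runge and $K\subset\operatorname{int}D$.

Let $O\subset D$ be an open neighborhood of $K$. Since $K$ is Runge, each point of $D\setminus O$ can be reached from $M\setminus D$ by a path in $M\setminus K$. Cover such paths by chains of balls and use compactness. We obtain balls $Q_1,\dots,Q_r$ such that the sets
\begin{equation}\label{chain}
A_0=D,\qquad A_j=D\setminus(Q_1\cup\dots\cup Q_j)
\end{equation}
satisfy $Q_j\not\subset A_{j-1}$ and $K\subset\operatorname{int}A_r\subset A_r\subset O$.

The complement of $A_j$ arises from that of $A_{j-1}$ by adding a connected set which meets it. By induction, every $A_j$ is Runge. Thus $Q_j$ meets a component of $M\setminus A_{j-1}$ that is not relatively compact, and this component meets $\partial Q_j$. Lemma \ref{lem-ball} gives
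\[
\cE(D)=\cE(A_1)=\dots=\cE(A_r)\leq\int_O|\cR[0]|^N .
\]
Now let $O$ shrink to $K$.
\end{proof}

\section{Equations on noncompact Hermitian manifolds}\label{sec-global}

Call a smooth metric $\omega$ \emph{good} if \eqref{key} holds for all smooth $\chi$ and $\psi\geq0$, all Runge sets $K$ and all compact $D$. By Proposition \ref{prop-key}, analytic metrics are good.

\begin{proof}[Proof of Theorem \ref{thm-main}]
We use only that $\omega$ is good. The existence in (1) is the case $K=\emptyset$ of (2).

Put $K_0=K$. Exhaust $M$ by connected Runge compact domains $K_j$, $j\geq1$, with $K_{j-1}\subset\operatorname{int}K_j$. Let $C_j$ be the constant of Lemma \ref{lem-abp} for $K_j$. Choose a decreasing sequence $\tau_j>0$ with
\[
\sum_{j\geq0}2C_{j+1}\tau_j<\epsilon/2 .
\]
Approximating $\hat u$ in $C^2$ near $K$, we find $u_0\in C^\infty(M)$ with $|u_0-\hat u|<\epsilon/2$ on $K$ and $\|\cR[u_0]\|_{L^N(K_0)}<\tau_0$.

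Suppose that $u_j\in C^\infty(M)$ satisfies $\|\cR[u_j]\|_{L^N(K_j)}<\tau_j$. Apply \eqref{key} with $\chi+\ddb u_j$, $K_j$ and $K_{j+1}$ in place of $\chi$, $K$ and $D$. We obtain $v\in C^\infty(M)$ with
\[
v=u_j\text{ near }K_j,\qquad \|\cR[v]\|_{L^N(K_{j+1})}<\tau_j .
\]
By Theorem \ref{thm-dir}, solve \eqref{main} on $K_{j+1}$ with right-hand side $\psi+\delta_{j+1}$ and boundary values $v$. Extend the solution to a function $u_{j+1}\in C^\infty(M)$. By \eqref{lip}, we can choose $0<\delta_{j+1}<2^{-j}$ so small that $\|\cR[u_{j+1}]\|_{L^N(K_{j+1})}<\tau_{j+1}$. Lemma \ref{lem-abp} gives
\[
\sup_{K_j}|u_{j+1}-u_j|\leq\sup_{K_{j+1}}|u_{j+1}-v|\leq2C_{j+1}\tau_j .
\]
Hence $u_j$ converges locally uniformly to a function $u$, and $|u-\hat u|<\epsilon$ on $K$.

In a relatively compact holomorphic chart, and for large $j$, we have $F_j(D^2u_j,x)=0$, where
\[
F_j(X,x)=G(\chi+\Theta^{pq}X_{pq},\psi+\delta_j).
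\]
By \eqref{super}--\eqref{lip}, these operators are concave and uniformly elliptic, and
\[
|F_j(X,x)-F_j(X,y)|\leq C|x-y|(1+|X|),
\]
with constants independent of $j$. The estimates of Evans-Krylov and Caffarelli \cite[Theorems 6.6 and 8.1]{CC} give uniform interior $C^{2,\alpha}$ bounds. So $u\in C^2(M)$ and $\cR[u]=0$. Finally, $G$ is smooth for $\psi>0$, and Schauder theory shows that $u$ is smooth where $\psi>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-generic}]
It is enough to test \eqref{key} on countably many data. Indeed, we may take $D$ from a fixed Runge exhaustion. By \eqref{lip}, we may take $(\chi,\psi)$ from a countable family of smooth pairs that is dense in $C^0_{\mathrm{loc}}$. We may take $K$ among the Runge sets of the form \eqref{chain} with balls from a countable basis, since every Runge set has arbitrarily small neighborhoods of this form.

For fixed data and $j\geq1$, consider the metrics for which
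\[
\cE(D)<\int_K|\cR[0]|^N+1/j .
\]
They form an open set, because one competitor $v$ serves for all nearby metrics. So the good metrics form a $G_\delta$ set.

This set contains the analytic metrics, which are dense. To see the density, embed $M$ analytically in a Euclidean space \cite{Grauert}, apply Whitney's approximation theorem to the Riemannian metric, and average over the complex structure. The preceding proof applies to every good metric.
\end{proof}

\section{Construction of the oscillating functions}\label{sec-wave}

We prove Proposition \ref{prop-wave}. Since $n\geq2$, we can choose analytic coordinates centered at $p$ such that $S=\{x_N=0\}$, the chosen side is $\{x_N>0\}$, and the $(1,0)$-parts of $dx_N$ and $dx_1$ are orthonormal at $p$. We take these two forms as the first members of the unitary coframe at $p$.

\subsection{The periodic profile}

For a function $\varphi(s)$ put
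\[
H^0(s)=\Theta^{NN}(0)\varphi+2\Theta^{1N}(0)\varphi'+\Theta^{11}(0)\varphi''
=\begin{pmatrix}\varphi&\varphi'\\ \varphi'&\varphi''\end{pmatrix}\oplus0 .
\]
By \eqref{super}--\eqref{lip}, the equation $G_0(H^0)=0$ is equivalent to an equation $\varphi''=q(\varphi,\varphi')$. The function $q$ is Lipschitz, positively homogeneous of degree one, and even in its second variable.

If $(\varphi,\varphi')\neq0$, then $H^0\in\cS$ by \eqref{ranktwo}. So $q$ is smooth away from the origin, and the $2\times2$ block has negative determinant. By homogeneity,
\begin{equation}\label{wronskian}
w:=\varphi'^2-\varphi\varphi''\geq c_1(\varphi^2+\varphi'^2),\qquad c_1>0 .
\end{equation}
Let $\varphi$ be the solution with $\varphi(0)=1$ and $\varphi'(0)=0$. It exists on $\R$, and $(\varphi,\varphi')$ never vanishes. By \eqref{wronskian} this vector rotates with angular speed at least $c_1$, so $\varphi'(s_1)=0$ for some $s_1>0$. By uniqueness, $\varphi$ is even about both $0$ and $s_1$. Hence it is a smooth function on $\T=\R/2s_1\mathbb Z$.

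\subsection{The equation for the modulated profile}

For $W=\eps^2e^{\rho/\eps}U(x,\theta/\eps)$ we have $\cH W=e^{\rho/\eps}H_\eps(x,\theta/\eps)$, where
\begin{equation}\label{Heps}
H_\eps=\Theta^{ij}\mathcal D_i\mathcal D_jU+\eps\,\Theta^i\mathcal D_iU,\qquad \mathcal D_i=\rho_i+\theta_i\partial_s+\eps\partial_i .
\end{equation}
Let $\cI$ denote integration in $x_N$ starting from $0$. Our unknown is a map $x\mapsto Y=(X,P)$ with values in the Banach space $\mathcal Y=C^2(\T)\times\R^2$. It determines
\[
U=\varphi+X,\qquad(\rho,\theta)=(x_N,x_1)+\cI P,\qquad P'=(\cI\partial_jP)_{j<N}.
\]
The first derivatives of $(\rho,\theta)$ are affine functions of $(P,P')$. The second derivatives are components of $(\nabla P,\nabla P')$, where $\nabla$ is the coordinate gradient in $x$. Therefore $H_\eps(x,\cdot)$ is a fixed analytic function, with values in the continuous matrix functions on $\T$, of $Y(x)$ and of
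\begin{equation}\label{Z}
Z(x)=\big(x,\ \eps,\ P',\ \eps\nabla P',\ \eps\nabla Y,\ \eps^2\nabla^2Y\big).
\end{equation}
Here $Z(x)$ lies in a Banach space $\mathcal Z$, a finite product of copies of $\R$ and $\mathcal Y$.

At $(Y,Z)=(0,0)$ this function equals $H^0$. Since $G_0$ is analytic near the compact range of $H^0$,
\[
G_0(H_\eps(x,\cdot))=\Psi(Y(x),Z(x)),
\]
where $\Psi$ is an analytic map from a neighborhood of $0$ in $\mathcal Y\times\mathcal Z$ to $C^0(\T)$, and $\Psi(0,0)=0$.

\begin{lemma}\label{lem-onto}
The map $D_Y\Psi(0,0)$ is surjective and has finite dimensional kernel.
\end{lemma}

\begin{proof}
Put $a_{ij}(s)=DG_0(H^0(s))\Theta^{ij}(0)$. This matrix is positive definite by \eqref{super} and \eqref{elliptic}. At $Z=0$ we have $\mathcal D_N=1+P_1+P_2\partial_s$ and $\mathcal D_1=\partial_s$, and the other $\mathcal D_i$ vanish. Hence
\[
D_Y\Psi(0,0)(X,P)=\cL_0X+2(a_{NN}\xi+a_{1N}\xi'),\qquad\xi=P_1\varphi+P_2\varphi',
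\]
where $\cL_0X=a_{11}X''+2a_{1N}X'+a_{NN}X$.

Homogeneity and translation invariance give $\cL_0\varphi=\cL_0\varphi'=0$. The Wronskian of these two solutions is $-w\neq0$. So they span $\ker\cL_0$, and $w'=-2(a_{1N}/a_{11})w$. With $\kappa=1/(a_{11}w)>0$ it follows that
\[
\kappa\,\cL_0X=(\kappa a_{11}X')'+\kappa a_{NN}X .
\]
Thus the range of $\cL_0$ is the orthogonal complement of its kernel with respect to $\kappa\,ds$. Also $\int\kappa a_{11}\xi'^2=\int\kappa a_{NN}\xi^2$ for $\xi\in\ker\cL_0$. If $\xi\neq0$, we get
\[
\int_\T2(a_{NN}\xi+a_{1N}\xi')\,\xi\,\kappa\,ds
=\int_\T(a_{NN}\xi^2+2a_{1N}\xi\xi'+a_{11}\xi'^2)\,\kappa\,ds>0 .
\]
So the functions $2(a_{NN}\xi+a_{1N}\xi')$ span a complement of the range of $\cL_0$, and the lemma follows.
\end{proof}

The analytic implicit function theorem now gives a map $\Phi$, from a neighborhood of $0$ in $\mathcal Z$ to $\mathcal Y$, with
\begin{equation}\label{Phi}
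\Psi(\Phi(Z),Z)=0,\qquad\Phi(Z)=\sum_{k\geq1}\Phi_k(Z,\dots,Z),\qquad\|\Phi_k\|\leq C_0^k .
\end{equation}
Here $\Phi_k$ is $k$-linear. We would like to solve $Y=\Phi(Z)$, but the terms of \eqref{Z} that contain $\eps$ lose derivatives. We therefore truncate the Taylor series in those terms at a degree comparable to $1/\eps$.

\subsection{Solution with an exponentially small error}

Let $L\geq1$ be a constant to be fixed, and put $y=x_1+\dots+x_{N-1}+Lx_N$. Consider power series $g=\sum g_\nu x^\nu$ with coefficients in a Banach space. Let $|g|_d$ be the least number such that $\sum_{|\nu|=d}\|g_\nu\|x^\nu$ is majorized, coefficient by coefficient, by $|g|_d\,y^d$. The series for which
\[
\|g\|_*=\sum_{d\geq0}|g|_d\,L^{-d}
\]
is finite form a Banach space. A bounded multilinear map on the coefficients acts on these spaces with no larger norm. So \eqref{Phi} defines a map $\Phi$ on series. It fixes $0$ and has Lipschitz constant at most $4C_0$ on $\{\|Z\|_*\leq1/(2C_0)\}$.

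Differentiating and integrating $y^d$ gives
\[
|\partial_jg|_{d-1}\leq d\,|g|_d\ \ (j<N),\qquad|\partial_Ng|_{d-1}\leq Ld\,|g|_d,\qquad|\cI g|_d\leq\frac{|g|_{d-1}}{Ld}.
\]
Let $\Pi$ be the truncation to degrees $d\leq L^{-3}\eps^{-1}$. Then
\begin{equation}\label{small}
\|\cI\partial_jg\|_*\leq L^{-1}\|g\|_*\ \ (j<N),\qquad\|\eps\partial_i\Pi g\|_*\leq L^{-1}\|g\|_*\ \ (i\leq N).
\end{equation}
For fixed $g$, dominated convergence also gives
\begin{equation}\label{strong}
\|\eps\partial_i\Pi g\|_*\leq L^2\sum_d\min(\eps d,L^{-3})\,|g|_d\,L^{-d}\to0\quad\text{as }\eps\to0 .
\end{equation}

For $0<\eps\leq1/L$ put
\[
Z_\eps[Y]=\big(x,\ \eps,\ P',\ \eps\nabla\Pi P',\ \eps\nabla\Pi Y,\ \eps^2\nabla^2\Pi Y\big),
\]
and put $Z_0[Y]=(x,0,P',0,0,0)$. This is an affine function of $Y$. By \eqref{small}, its constant and linear parts have norm at most $C/L$, where $C$ depends only on $N$. Hence, for $L$ large, $Y\mapsto\Phi(Z_\eps[Y])$ maps the unit ball into itself with Lipschitz constant at most $1/2$. Its fixed point $Y_\eps$ satisfies $\|Y_\eps\|_*=O(1/L)$. By \eqref{small} and \eqref{strong},
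\begin{equation}\label{conv}
\|Y_\eps-Y_0\|_*\leq8C_0\|Z_\eps[Y_0]-Z_0[Y_0]\|_*\to0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-wave}]
Fix $L$ large and let
\[
\cU=\{|x_1|+\dots+|x_{N-1}|+L|x_N|<1/(2L)\}.
\]
On $\cU$ a series $g$ is bounded by $\|g\|_*$. The derivatives of order $k$ of its part of degree $d$ are bounded by $C_{k,L}\,(1+d)^k2^{-d}\|g\|_*$. Let $\rho_\eps$, $\theta_\eps$ and $U_\eps$ be determined by $Y_\eps$. They are analytic in $\cU$, and \eqref{conv} gives (1).

We have $\rho=0$ on $\{x_N=0\}$, while $\partial_N\rho$ and $\partial_1\theta$ equal $1+O(1/L)$. This gives (2).

By \eqref{Phi}, $\Psi(Y_\eps(x),Z_\eps[Y_\eps](x))=0$ for $x\in\cU$. The vector \eqref{Z} differs from $Z_\eps[Y_\eps]$ only by derivatives of parts of degree greater than $L^{-3}\eps^{-1}$. On $\cU$ this difference is at most
\[
C\sum_{d>L^{-3}\eps^{-1}}(1+d)^22^{-d}\leq Ce^{-c/\eps}.
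\]
Since $\Psi$ is Lipschitz near the origin, (3) follows.

By (1) and \eqref{Heps}, $H_\eps$ converges uniformly to
\[
H=\Theta^{ij}(\rho_i+\theta_i\partial_s)(\rho_j+\theta_j\partial_s)U_0,
\]
which is analytic in $x$. The corresponding $(1,1)$-form is built from $\partial\rho$, $\partial\theta$ and their conjugates, so it has rank at most two. It satisfies $G_0(H)=0$ by (3). It is bounded and bounded away from zero, because $H=H^0+O(1/L)$. Now \eqref{ranktwo} gives (4).
\end{proof}

\appendix

\section{Proof of Lemmas \ref{lem-cauchy} and \ref{lem-abp}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem-cauchy}]
Take a smooth convex domain $\cU''$ with $\cU'\Subset\cU''\Subset\cU$. Solve a Dirichlet problem to get $h_0$ with $\cL h_0=-g_0$ in $\cU''$. Put $\Sigma=\overline{\cU'}\cap\{x_N=0\}$.

Approximate the Cauchy data of $u-h_0$ in $C^2(\Sigma)$ by polynomials. The Cauchy-Kovalevskaya theorem gives a solution of $\cL h=0$ near $\Sigma$ with these polynomial data. By the Lax-Malgrange theorem, we can approximate it by solutions $h_1$ in $\cU''$, uniformly on a compact convex neighborhood of $\Sigma$. By interior estimates, all derivatives are approximated on $\Sigma$ as well.

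So the Cauchy data $(b_0,b_1)$ of $u-h_0-h_1$ can be made arbitrarily small in $C^2(\Sigma)$. With $x'=(x_1,\dots,x_{N-1})$, the function
\[
h=h_0+h_1+b_0(x')+x_Nb_1(x')
\]
has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-abp}]
Theorem \ref{thm-dir} with $\chi=0$ and $\psi=1$ gives, after normalization, a function $b\in C^\infty(D)$ with $G_0(\cH b)>0$ and $-\frac12\leq b\leq0$. Fix finitely many relatively compact holomorphic charts such that each point of $D$ is the center of a unit ball in one of them.

Let $z=v-w$, and suppose that $t=\sup_Dz>0$. The function $z+tb$ attains its maximum, which is at least $t/2$, at an interior point $x_0$. Let $B$ be a unit ball centered at $x_0$ as above. There is $\delta\in(0,\frac12)$, independent of $x_0$, such that $G_0(\cH(b-\delta|x-x_0|^2))\geq0$ in $B\cap D$. The function
\[
\tilde z=z+tb-(z+tb)(x_0)+\delta t(1-|x-x_0|^2)
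\]
is nonpositive on $\partial(B\cap D)$ and equals $\delta t$ at $x_0$.

At points where $D^2\tilde z\leq0$ we have $-\cH\tilde z\geq0$. There \eqref{elliptic} and \eqref{super} give
\[
C^{-1}|D^2\tilde z|\leq G_0(-\cH\tilde z)\leq G_0(-\cH z)\leq\cR[w]-\cR[v].
\]
Alexandrov's inequality \cite[Lemma 9.2]{GT} yields
\[
\delta t\leq C\Big(\int_{B\cap D\cap\{D^2\tilde z\leq0\}}|\det D^2\tilde z|\Big)^{1/N}\leq C\|\cR[v]-\cR[w]\|_{L^N(D)} .
\]
Exchanging $v$ and $w$ completes the proof.
\end{proof}

\end{document}
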